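# On lattice points in polar pairs of convex bodies

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $K\subseteq\mathbb R^d$ be an origin-symmetric convex body with polar $K^\circ$, and let $G(K)$ be its number of lattice points. We determine, in all large dimensions, the sharp form of two discrete Blaschke–Santaló inequalities. If the lattice points of $K$ span $\mathbb R^d$, then $G(K)\operatorname{vol}(K^\circ)\le(2d+1)2^d$, which improves Henze's bound $(\pi+\varepsilon)^d$. If those of $K^\circ$ span as well, then $G(K)G(K^\circ)\le(2d+1)3^d$. Equality occurs only for the cube and the cross-polytope, up to unimodular maps. The second inequality is reduced to a signed version of the trade-off between the cliques and the stable sets of a graph. We also show that a matrix of rank $d$ with $k$ distinct entries and no repeated rows or columns has $O_k(dk^d)$ entries.

## 1 Introduction

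Let $K\subseteq\mathbb R^d$ be an origin-symmetric convex body, and write $G(K)=|K\cap\mathbb Z^d|$. We call $K$ *spanning* if it contains $d$ linearly independent lattice points. By the Blaschke–Santaló inequality, $\operatorname{vol}(K)\operatorname{vol}(K^\circ)$ is largest for ellipsoids. It is natural to replace one or both volumes by numbers of lattice points. The bodies whose points are counted must then be spanning, as otherwise the product is unbounded.

**Problem 1 (Discrete Blaschke–Santaló).** Find the maximum of $G(K)\operatorname{vol}(K^\circ)$ over spanning $K$, and the maximum of $G(K)G(K^\circ)$ when $K$ and $K^\circ$ are both spanning.

The first product is the one that controls the lower bound in the transference inequality of Gillet and Soulé [4]. Henze [5] showed that it is at most $(\pi+\varepsilon)^d$ for large $d$. The cross-polytope $\operatorname{conv}\{\pm e_i\}$ gives the values $(2d+1)2^d$ and $(2d+1)3^d$, which are the natural candidates for the two maxima. To our knowledge, neither maximum has been determined in high dimension.

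The candidates fail in low dimension. If $K$ is the convex hull of the vectors $\pm e_i$ and $e_i-e_j$, then for $d=2$ the two products are $21>20$ and $49>45$. For $d=3$ the second product is $13\cdot15=195>189$.

The counting step in Section 3 parallels an argument from the study of 2-level polytopes by Aprile, Cevallos and Faenza [2]. They proved that, in a graph with $n$ nodes, the number of cliques times the number of stable sets is at most $(n+1)2^n$. Their proof merges a clique and a stable set into their union and shows that few pairs have the same union. The connection with Problem 1 is the following. Reflect the stable set polytope of a perfect graph in the coordinate hyperplanes. The lattice points of the resulting body are the signed stable sets, and those of its polar are the signed cliques. We show that in high dimension every maximizer of $G(K)G(K^\circ)$ has a structure resembling that of a split graph, and there a similar merging argument gives the exact bound.

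**Our contributions.** We solve both parts of Problem 1 in high dimension.

**Theorem 2.** *Let $K$ and $K^\circ$ be spanning. If $d\ge276$, then*
$$G(K)G(K^\circ)\le(2d+1)3^d,$$
*with equality if and only if $K$ or $K^\circ$ is a unimodular image of $[-1,1]^d$. In every dimension, $G(K)G(K^\circ)\le(2d+1+\sqrt{2d})3^d$.*

**Theorem 3.** *There is a $d_0$ such that, for $d\ge d_0$ and spanning $K$,*
$$G(K)\operatorname{vol}(K^\circ)\le(2d+1)2^d,$$
*with equality if and only if $K$ is a unimodular image of the cross-polytope. In every dimension, $G(K)\operatorname{vol}(K^\circ)\le3(d+1)^22^d$.*

The induction behind Theorem 2 also gives the right order of magnitude for an arbitrary set of scalar products.

**Theorem 4.** *For each $k$ there is a $C_k$ such that every real matrix of rank $d$, with at most $k$ distinct entries and no repeated rows or columns, has at most $C_k(d+1)k^d$ entries.*

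We do not determine the maxima below the stated thresholds, and we have not computed $d_0$.

**Organization of the paper.** Section 2 collects the tools. Section 3 contains the signed clique/stable set trade-off. Theorems 2 and 3 are proved in Sections 4 and 5. Section 6 proves Theorem 4 and lists open questions.

**Related work.** Kupavskii and Weltge [8] extended the trade-off of [2] to families of vectors with scalar products in $\{0,1\}$. They deduced the bound $d2^{d+1}$ on vertices times facets of a 2-level polytope. Kupavskii and Tsarev [7] proved stability versions. Scalar products between lattice points of $K$ and $K^\circ$ lie in $\{0,\pm1\}$, which these theorems do not cover. For such matrices, the known results on constant submatrices of low-rank integer matrices (see [6]) lose a factor exponential in $\sqrt d$.

We borrow from [8] the step of restricting to a hyperplane and counting fibres. The comparison of rank and operator norm in Lemma 9 is the standard argument for submatrices of Hadamard matrices [1, 9]. Lemma 12 is a variant of Siegel's proof of Minkowski's theorem [11].

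## 2 Basics

Let $V$ be a real vector space of dimension $d$, and write $a\cdot b$ for the pairing of $V$ with $V^*$. A *ternary pair* consists of origin-symmetric spanning sets $A\subseteq V$ and $B\subseteq V^*$, both containing $0$, with $a\cdot b\in\{0,\pm1\}$ for all $a\in A$ and $b\in B$. The roles of $A$ and $B$ can always be exchanged. We set
$$X(A,B)=|A||B|/3^d,$$
and let $M(d)$ be the maximum of $X$ in dimension $d$.

A pair is *cubical* if one of its sets is $\{0,\pm a_1,\dots,\pm a_d\}$ and the other has $3^d$ elements. Cubical pairs show that $M(d)\ge2d+1$.

A linear hyperplane is *spanned by $A$* if it is the span of a subset of $A$. Every subset of $A$ that does not span $V$ lies in such a hyperplane.

We use the Brunn–Minkowski inequality [10] and the following two results.

**Theorem 5 ([8]).** *A $0/1$ matrix of rank $s$ without repeated rows or columns has at most $(s+1)2^s$ entries.*

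**Lemma 6 ([3]).** *Let $c_1,\dots,c_q$ be reals with $|c_i|\ge\theta>0$. The fraction of their $2^q$ subset sums lying in a given half-open interval of length $\theta$ is at most $\binom q{\lfloor q/2\rfloor}2^{-q}\le\sqrt{2/(\pi q)}$.*

Let $E\subseteq V$ be an affine subspace of dimension $u$. Some $u$ elements of $B$ restrict to affine coordinates $x_1,\dots,x_u$ on $E$. In these coordinates $A\cap E\subseteq\{0,\pm1\}^u$. We call $|A\cap E|/3^u\le1$ the *density* of $E$.

**Lemma 7.**

1. *If $E$ has density greater than $7/9$, then each $b\in B$ is, on $E$, a constant or one of the functions $\pm x_i$.*
2. *If $E$ has density greater than $7/18$ and $u\ge111$, then some hyperplane spanned by $B$ contains at least two thirds of $B$.*

*Proof.* Write $b=c_0+\sum_ic_ix_i$ on $E$, and let $q$ be the number of nonzero $c_i$ with $i\ge1$.

(1) Suppose that $c_1,c_2\ne0$, and fix the other coordinates. The level sets of $b$ in the remaining $3\times3$ grid are parallel lines, not parallel to an axis. Such a line contains three grid points only if it passes through the centre. Hence $b\in\{0,\pm1\}$ on at most $7$ of the $9$ points, a contradiction. So $q\le1$. If $c_i\ne0$, then $x_i$ takes all three values on $A\cap E$, which forces $c_0=0$ and $c_i=\pm1$.

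(2) A uniform element of $\{0,\pm1\}$ can be drawn by choosing a random two-element subset and then a random element of it. Condition on these subsets and apply Lemma 6 to each of the three allowed values of $b$. If $q\ge1$, this gives $7/18<3\sqrt{2/(\pi q)}$, so $q\le37$.

By averaging, there is an $i$ such that $c_i\ne0$ for at most $37|B|/u\le|B|/3$ elements of $B$. The other elements vanish on the $i$-th coordinate direction of $E$, so they do not span $V^*$. ∎

## 3 Split pairs

A ternary pair is *split* if there is a subspace $W\subseteq V$, of dimension $m$ and codimension $n$, such that $B$ has at most $2m+1$ distinct restrictions to $W$ and $A$ has at most $2n+1$ distinct images in $V/W$. The signed stable sets and signed cliques of a split graph form such a pair.

**Theorem 8 (Signed clique/stable set trade-off).** *If $d\ge65$, every split pair satisfies $X(A,B)\le2d+1$, with equality only if it is cubical.*

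*Proof.* The restrictions of $B$ to $W$ span $W^*$. They are therefore those of $0,\pm b_1,\dots,\pm b_m$, for some $b_i\in B$ forming a basis of $W^*$. Likewise, the images of $A$ are those of $0,\pm a_1,\dots,\pm a_n$, for some $a_j\in A$ forming a basis of $V/W$. Put
$$A_j=A\cap(a_j+W),\qquad B_i=B\cap(b_i+W^\perp).$$
For $a\in A_j$ and $b\in B_i$ we have $(a-a_j)\cdot(b-b_i)=0$, that is,
$$a\cdot b=a\cdot b_i+a_j\cdot b-a_j\cdot b_i.$$
So the sum of the nonempty sets $I_{ij}=\{a\cdot b_i:a\in A_j\}$ and $J_{ij}=\{a_j\cdot b:b\in B_i\}$ has at most three elements. Hence $|I_{ij}|+|J_{ij}|\le4$. Enlarge these sets inside $\{0,\pm1\}$ until equality holds, and call $(|I_{ij}|,|J_{ij}|)$ the *type* of $(i,j)$. Define
$$\alpha_j=\prod_i\frac{|I_{ij}|}3,\qquad\beta_i=\prod_j\frac{|J_{ij}|}3,\qquad D=\sum_j(1-\alpha_j)+\sum_i(1-\beta_i).$$
An element of a coset of $W$ is determined by its products with the $b_i$, and symmetrically for $W^\perp$. Therefore
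$$|A|\le3^m\Big(1+2\sum_j\alpha_j\Big),\qquad|B|\le3^n\Big(1+2\sum_i\beta_i\Big).\tag{1}$$
Multiplying gives $X\le2d+1-2\big(D-2\sum_{i,j}\alpha_j\beta_i\big)$. It remains to prove $2\sum_{i,j}\alpha_j\beta_i\le D$.

We now merge, as in [2]. Fix $j$, and take a vector of the box $\prod_iI_{ij}$ together with an index $i$. Overwrite the $i$-th coordinate by a value outside $I_{ij}$. The resulting vector of $\{0,\pm1\}^m$ violates the box in coordinate $i$ only, so it determines $i$. Counting these vectors gives
$$\sum_i\alpha_j\Big(\frac3{|I_{ij}|}-1\Big)\le1-\alpha_j,\tag{2}$$
with equality only if at most one of the sets $I_{ij}$ has fewer than three elements. The same holds for the $\beta_i$. Thus $\sum_{i,j}w_{ij}\le D$, where
$$w_{ij}=\alpha_j\Big(\frac3{|I_{ij}|}-1\Big)+\beta_i\Big(\frac3{|J_{ij}|}-1\Big)>0.$$
The ratio $r_{ij}=2\alpha_j\beta_i/w_{ij}$ equals

- $\beta_i$ for type $(1,3)$;
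- $\alpha_j$ for type $(3,1)$;
- $4/(\alpha_j^{-1}+\beta_i^{-1})$ for type $(2,2)$.

For type $(2,2)$, each of $\alpha_j,\beta_i$ equals $2/3$ or $4/9$, or is at most $8/27$. Call $(i,j)$ *exceptional* if it has type $(2,2)$ and $\alpha_j,\beta_i\ge4/9$. All other pairs of type $(2,2)$ have $r_{ij}\le32/39<5/6$.

Suppose that some $(i_0,j_0)$ is exceptional. Then $|I_{ij_0}|\ge2$ for all $i$, and $|I_{ij_0}|=3$ for all but at most two $i$. So $\beta_i\le2/3$ for all $i$, and $\beta_i\le1/3$ for all but at most two. The same holds for the $\alpha_j$. Hence $D\ge d/3$, at most four pairs are exceptional, and all other pairs have $r_{ij}\le5/6$. Since $d\ge65$,
$$2\sum_{i,j}\alpha_j\beta_i\le\tfrac56D+4\cdot\tfrac89<D.$$
If no pair is exceptional, then all $r_{ij}\le1$, and the inequality follows as well.

Suppose finally that $X=2d+1$. Then no pair is exceptional, (1) and (2) are tight, and all $r_{ij}=1$. If $m=0$ or $n=0$, then (1) gives $|B|=3^d$ or $|A|=3^d$. Otherwise, by symmetry, some $(i,j)$ has type $(1,3)$ and $\beta_i=1$. As $\alpha_j<1$, every pair $(i',j)$ has type $(1,3)$. Equality in (2) gives $m=1$, and so $|B|=3^d$. In each case the other set has $2d+1$ elements, and the pair is cubical. ∎

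## 4 Lattice points on both sides

### 4.1 A bound in every dimension

**Lemma 9.** *Every ternary pair satisfies $X\le2d+1+\sqrt{2d}$. If $X\ge2d+1$, then some hyperplane spanned by $A$ contains at least a third of $A$.*

*Proof.* Let $\Gamma$ be the lattice generated by $A$, so that $B\subseteq\Gamma^*$. If $a-a'\in3\Gamma$, then each $(a-a')\cdot b$ is a multiple of $3$ in $[-2,2]$, so $a=a'$. Thus $A$ embeds in $\Gamma/3\Gamma$, and likewise $B$ embeds in $\Gamma^*/3\Gamma^*$.

Let $\omega=e^{2\pi i/3}$. The matrix $F=(\omega^{a\cdot b})$ is a submatrix of the character table of $\mathbb Z_3^d$, so its operator norm is at most $3^{d/2}$. The matrix $N=(a\cdot b)$ equals $\frac2{\sqrt3}\operatorname{Im}F$ and has rank $d$. Its number of nonzero entries is its squared Frobenius norm, which is at most
$$d\|N\|^2\le\tfrac43d\,3^d.$$
By symmetry, the sum $\Sigma$ of the entries of $F$ is real. It equals $|A||B|$ minus $3/2$ times the number of nonzero entries of $N$. Hence
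$$(X-2d)3^d\le\Sigma\le\|F\|\sqrt{|A||B|}\le3^d\sqrt X.$$
Solving $X-\sqrt X\le2d$ gives the first claim.

If $X\ge2d+1$, then $\Sigma\ge3^d\ge|A|$. The column $b=0$ contributes $|A|$ to $\Sigma$, so some column $b\ne0$ has nonnegative sum. That sum is $(3|A\cap b^\perp|-|A|)/2$. ∎

### 4.2 Restricting to a hyperplane

Let $H=z^\perp$ be a hyperplane spanned by $A$. Put $A_0=A\cap H$ and $A_+=\{a\in A:a\cdot z>0\}$, so that $|A|=|A_0|+2|A_+|$. Let $\pi$ be the restriction of functionals to $H$. Then $(A_0,\pi B)$ is a ternary pair of dimension $d-1$.

Each fibre of $\pi$ in $B$ lies on a line parallel to $z$, so it has at most three elements. Let $f_j$ be the number of fibres of size $j$. Then $|A||B|-3|A_0||\pi B|=\sum_jf_j(j|A|-3|A_0|)$, and therefore
$$3^d\big(X-M(d-1)\big)\le2(|A_+|-|A_0|)f_1+(4|A_+|-|A_0|)f_2+6|A_+|f_3.\tag{3}$$

**Lemma 10.** *Let $d\ge228$, $|A_0|\ge|A|/3$ and $X>M(d-1)+14/9$. Then some hyperplane spanned by one of $A,B$ contains at least two thirds of that set.*

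*Proof.* Let $T$ consist of the $b\in B$ with $b+\lambda z\in B$ for some $\lambda>0$. Then $|T|=f_2+2f_3$. As $|A_0|\ge|A_+|$, the right side of (3) is at most $3|A_+||T|$. So
$$|A_+||T|>\tfrac{14}{27}3^d.$$
For $a\in A_+$ and $b\in T$ we have $a\cdot b<a\cdot(b+\lambda z)\le1$. The submatrix indexed by $A_+\times T$ therefore has entries in $\{0,-1\}$. Let $s$ be its rank, let $S=\operatorname{span}A_+$, and let $r=\dim S$.

Equal rows of this submatrix lie in a coset of $S\cap T^\perp$, which has dimension $r-s$. Equal columns lie in a coset of $S^\perp$, which has dimension $d-r$. Let $\theta,\theta'\le1$ be the largest densities of such cosets. Theorem 5 gives
$$\tfrac{14}{27}<(s+1)\left(\tfrac23\right)^s\theta\theta'.$$
The factor $(s+1)(2/3)^s$ never exceeds $4/3$, and is below $14/27$ for $s\ge7$. So $s\le6$ and $\theta,\theta'>7/18$. The two dimensions add up to $d-s\ge222$, so one of them is at least $111$. Lemma 7(2) now applies. ∎

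**Lemma 11.** *If $|A_0|\ge2|A|/3$ and $X>M(d-1)+14/9$, then the pair is split.*

*Proof.* Now $|A_0|\ge4|A_+|$, so (3) gives $|A_+|f_3>\frac793^{d-1}$. On a fibre of size three, each $a\in A_+$ takes the values $-1,0,1$ in order. So we can scale $z$ so that $a\cdot z=1$ on $A_+$. Moreover, the middle element of every such fibre vanishes on $W=\operatorname{span}A_+$.

Let $m=\dim W$. The affine subspace $E=\{x\in W:x\cdot z=1\}$ has dimension $m-1$ and contains $A_+$. The subspace $W^\perp$ has dimension $d-m$ and contains at least $f_3$ elements of $B$. The product of their densities exceeds $7/9$, so both densities do.

By Lemma 7(1), $B$ has at most $2(m-1)+3$ restrictions to $E$, and these determine its restrictions to $W$. By the same lemma, $A$ has at most $2(d-m)+1$ restrictions to $W^\perp$, since a constant linear function is zero. ∎

*Proof of Theorem 2.* The sets $A=K\cap\mathbb Z^d$ and $B=K^\circ\cap\mathbb Z^d$ form a ternary pair, so Lemma 9 gives the bound for every $d$.

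Let $d\ge228$. By Lemmas 9–11, a pair with $X\ge2d+1$ is split or satisfies $X\le M(d-1)+14/9$. Put $\eta_d=M(d)-(2d+1)$. Theorem 8 yields
$$\eta_d\le\max\{0,\ \eta_{d-1}-4/9\}.$$
Since $\eta_{227}\le\sqrt{454}<48\cdot\frac49$, we get $\eta_d=0$ for $d\ge275$. For $d\ge276$ we have $M(d-1)+14/9<2d+1$. A pair with $X=2d+1$ is then split, and hence cubical.

Say $A=\{0,\pm a_1,\dots,\pm a_d\}$ and $|B|=3^d$. Then $B$ contains the basis dual to the $a_i$, so the $a_i$ form a basis of $\mathbb Z^d$. The inclusions $\operatorname{conv}A\subseteq K$ and $\operatorname{conv}B\subseteq K^\circ$ force $K=\operatorname{conv}A$, and $K^\circ$ is a unimodular cube. The converse is immediate. ∎

## 5 Lattice points against volume

Let $\Lambda\subseteq V^*$ be a lattice, and normalize volume on $V$ so that $\Lambda^*$ has covolume $1$. Rational subspaces and quotients of $V$ carry the volumes given by the induced lattices. For a finite symmetric spanning set $B\subseteq\Lambda$ containing $0$, put
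$$P(B)=\{x:|x\cdot b|\le1\text{ for all }b\in B\},\qquad\delta=\frac{\operatorname{vol}P(B)}{2^d},\qquad Y(B)=\delta|B|.$$
Let $\mu(d)$ be the supremum of $Y$ in dimension $d$, with $\mu(0)=1$.

Let $U$ be a rational subspace of dimension $u$. Choose $u$ elements of $B$ that are independent on $U$, and let $\iota$ be the index of the lattice they generate in $\Lambda|_U$. They confine each section of $P(B)$ by a translate of $U$ to a parallelepiped of volume $2^u/\iota$. In particular, such sections have volume at most $2^u$, and $\delta\le1$.

### 5.1 Two estimates

**Lemma 12.** *Every origin-symmetric convex body $P\subseteq V$ satisfies*
$$|P^\circ\cap\Lambda|\operatorname{vol}P\le3(d+1)^22^d\,|\operatorname{int}P\cap\Lambda^*|.$$
*In particular, $\mu(d)\le3(d+1)^2$.*

*Proof.* Let $P'=\frac d{d+1}P$, so that $\operatorname{vol}P'\ge\operatorname{vol}P/3$. Let $g(b)$ be the mean of $\cos(\pi x\cdot b)$ over $x\in P'$.

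For nonzero $b\in P^\circ$, the law of $x\cdot b$ is even and unimodal by Brunn's theorem. It is thus a mixture of uniform laws on intervals $[-w,w]$ with $w\le\frac d{d+1}$. Since $\sin(\pi w)\ge\pi w(1-w)$, we get $g(b)\ge1/(d+1)$. Also $g(0)=1$.

Parseval's identity for the periodization of the indicator of $P'$ modulo $2\Lambda^*$ gives
$$\frac{(\operatorname{vol}P')^2}{2^d}\sum_{b\in\Lambda}g(b)^2=\sum_{v\in\Lambda^*}\operatorname{vol}\big(P'\cap(P'+2v)\big)\le|\operatorname{int}P\cap\Lambda^*|\operatorname{vol}P'.$$
This proves the inequality. Finally, the only point of $\Lambda^*$ in the interior of $P(B)$ is $0$. ∎

**Lemma 13.** *Let $Q\subseteq V$ be a convex body. Let $T\subseteq\Lambda$ be a finite set of rank $s$, each of whose elements has width at most $2\lambda$ on $Q$. If all sections of $Q$ by translates of $T^\perp$ have volume at most $\theta2^{d-s}$, then*
$$|T|\operatorname{vol}Q\le\mu(s)\lambda^s\theta\,2^d.$$

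*Proof.* Let $\bar Q$ be the image of $Q$ in $V/T^\perp$, so that $\operatorname{vol}Q\le\theta2^{d-s}\operatorname{vol}\bar Q$. By the Brunn–Minkowski inequality, $\operatorname{vol}\bar Q\le\operatorname{vol}\frac12(\bar Q-\bar Q)$. The latter body lies in $\lambda P(T\cup-T\cup\{0\})$, taken in $V/T^\perp$. ∎

### 5.2 Sections and projections

**Lemma 14.** *If $d$ is large and $Y(B)>\mu(d-1)+3/2$, then some hyperplane spanned by $B$ misses at most $|B|/200$ elements of $B$.*

*Proof.* Write $P=P(B)$. Let $z\in\Lambda$ be a primitive vector parallel to a nonzero element of $B$, so that $|x\cdot z|\le1$ on $P$. Let $\rho(\tau)$ be the volume of the slice $P\cap\{x\cdot z=\tau\}$. The function $\rho$ is even and log-concave. Put $\varphi=2\rho(0)/\operatorname{vol}P\ge1$, and let $\pi$ be the restriction to $z^\perp$. The central slice is $P(\pi B)$, so $\delta\varphi|\pi B|\le\mu(d-1)$.

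A fibre of $\pi$ with $j\ge2$ elements contains $b$ and $b+nz$ with $n\ge j-1$. Then $|x\cdot z|\le2/n$ on $P$, so $\varphi\ge n/2$. Hence $j-\varphi\le\varphi+1\le2\varphi$. Let $T\subseteq\pi B$ be the set of points whose fibre has more than $\varphi$ elements. We obtain
$$\tfrac32<\delta(|B|-\varphi|\pi B|)\le2\varphi\delta|T|=4\rho(0)|T|/2^d.\tag{4}$$

Put $\tau_0=1/(2\varphi)$, so that $\int_0^\infty\rho=2\tau_0\rho(0)$. Then $\rho(\tau_0)\ge\rho(0)/2$. Otherwise log-concavity would bound the integral by $\tau_0\rho(0)\big(1+\frac1{2\ln2}\big)$, which is smaller.

For a fibre over a point of $T$ we have $j\ge2$ and $n\ge j/2>\varphi/2$. On the slice at $\tau_0$, the functional $b$ takes values in $[-1,1-n\tau_0]$, an interval of length at most $7/4$. Apply Lemma 13 to this slice, in dimension $d-1$. Let $s$ be the rank of $T$, let $U\subseteq z^\perp$ be its annihilator, and let $u=d-1-s$. Let $\theta2^u$ be the largest volume of a section of the slice by a translate of $U$, so that $\theta\le1$. By (4),
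$$\tfrac32<4\mu(s)\left(\tfrac78\right)^s\theta\le12(s+1)^2\left(\tfrac78\right)^s\theta.$$
Thus $s$ is bounded above, and $\theta$ is bounded below, by absolute positive constants.

On the translate of $U$ carrying the largest section, take coordinates $x_1,\dots,x_u$ from $B$. Their index satisfies $\iota\le1/\theta$, and the section fills at least a fraction $\theta$ of $[-1,1]^u$. Each $b\in B$ restricts to $c_0+\sum_ic_ix_i$ with $\iota c_i\in\mathbb Z$ for $i\ge1$. So its nonzero coefficients $c_i$ have absolute value at least $\theta$. Suppose there are $q\ge1$ of them.

A uniform point of $[-1,1]$ is a uniform point of $[-1,0]$ plus an independent random bit. The interval $[-1,1]$ is covered by at most $3/\theta$ half-open intervals of length $\theta$. Lemma 6 therefore gives $\theta\le3/(\theta\sqrt q)$, that is, $q\le9\theta^{-4}$. By averaging, some coordinate direction is annihilated by all but $9\theta^{-4}|B|/u$ elements of $B$. This is at most $|B|/200$ for large $d$. ∎

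**Lemma 15.** *Suppose that $Y(B)>\mu(d-1)+3/2$, and that a hyperplane $H$ spanned by $B$ misses a fraction $p\le1/200$ of $B$. Then $B=\{0,\pm b_1,\dots,\pm b_d\}$ for a basis $b_1,\dots,b_d$ of $\Lambda$.*

*Proof.* Write $H=v^\perp$ with $v\in\Lambda^*$ primitive, and let $B_+=\{b\in B:v\cdot b>0\}$. Let $\bar P$ be the image of $P(B)$ in $V/\mathbb Rv$, and put $\bar\delta=\operatorname{vol}\bar P/2^{d-1}$. As $\bar P\subseteq P(B\cap H)$, we have $\bar\delta|B\cap H|\le\mu(d-1)$.

Let $\ell(x)$ be the length, in units of $v$, of the chord of $P(B)$ over $x\in\bar P$. This function is concave, and $\ell\le2/(v\cdot b)$ for all $b\in B_+$. Let $2h\le2$ be its mean, so that $\delta=h\bar\delta$. Then
$$(1-p)Y=\delta|B\cap H|\le h\mu(d-1).$$
Since $Y>\mu(d-1)+3/2$, this gives $h>1-p$ and $2\delta|B_+|=pY>3/2$.

Some chord is longer than $1$, so $v\cdot b=1$ on $B_+$. Fix $b_0\in B_+$, and let $T=B_+-b_0\subseteq\Lambda\cap H$ have rank $s$. The constraints of $b_0$ and $b_0+t$ give $\ell(x)\le2-|x\cdot t|$ for all $t\in T$.

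By Markov's inequality, the convex set $Q=\{x\in\bar P:\ell(x)\ge2-4p\}$ has at least half the volume of $\bar P$. On $Q$ we have $|x\cdot t|\le4p$. Lemma 13, in dimension $d-1$ and with $\theta=1$, yields
$$\tfrac34<\delta|B_+|\le\bar\delta|T|\le2\mu(s)(4p)^s\le6(s+1)^250^{-s}.$$
This forces $s=0$. So $|B_+|=1$ and $\delta>3/4$.

Choose independent $b_1,\dots,b_d\in B$. As $\delta>1/2$, they form a basis of $\Lambda$. In the coordinates they define, $P(B)$ fills more than three quarters of $[-1,1]^d$. Consider a constraint $|\sum_ic_ix_i|\le1$ with integer coefficients. It holds on at most half of the cube if some $|c_i|\ge2$. It holds on at most three quarters of the cube if two coefficients are $\pm1$. Hence $B=\{0,\pm b_1,\dots,\pm b_d\}$. ∎

*Proof of Theorem 3.* Put $B=K\cap\mathbb Z^d$. Then $K^\circ\subseteq P(B)$, so $G(K)\operatorname{vol}(K^\circ)\le2^dY(B)$. Lemma 12 gives the bound for every $d$.

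By Lemmas 14 and 15, for all large $d$ either $Y(B)\le\mu(d-1)+3/2$, or $B$ has the form in Lemma 15 and $Y(B)=2d+1$. So the finite number $\mu(d)-(2d+1)$ drops by at least $1/2$ in each dimension until it reaches $0$. In all higher dimensions $\mu(d-1)+3/2<2d+1$. Equality then requires $B$ to be as in Lemma 15 and $K^\circ=P(B)$. This means that $K=\operatorname{conv}B$ is a unimodular cross-polytope. The converse is immediate. ∎

Lemma 12 needs no spanning hypothesis. It gives
$$\frac{G(K)}{G(K^\circ)\operatorname{vol}K}\ge\frac{2^{-d}}{3(d+1)^2}$$
for every origin-symmetric $K$, in place of the lower bounds $6^{-d}$ of [4] and $(\pi+\varepsilon)^{-d}$ of [5]. The cubes $(1-\varepsilon)[-1,1]^d$ show that the base $2$ is optimal.

## 6 On possible generalizations of the trade-off

### 6.1 Arbitrary sets of scalar products

*Proof of Theorem 4.* We use induction on $k$, the case $k=1$ being trivial. Fix a set $L$ of $k$ reals. Let $g(d)$ be the maximum of $|A||B|$, where $A$ affinely spans $\mathbb R^d$, and $B$ is a set of affine functions that take values in $L$ on $A$ and whose linear parts span $(\mathbb R^d)^*$.

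The rows of a matrix of rank $d$ have an affine hull of dimension $d$ or $d-1$, and its columns are affine functions on this hull. So it suffices to prove $g(d)=O_k((d+1)k^d)$. As in Section 2, an affine subspace of dimension $u$ contains at most $k^u$ elements of $A$, and the same holds for $B$. In particular, $g(0)\le k$.

Let $d\ge1$. Some level set of a nonconstant $b\in B$ contains at least $|A|/k$ points of $A$. Extend these points to an affine hyperplane $\{z=0\}$ spanned by points of $A$. Partition $A$ into $A_0,A_+,A_-$ according to the sign of $z$.

Restriction to the hyperplane has fibres of size $j\le k$ in $B$. For every such $j$,
$$j|A|-k|A_0|\le2(j-1)(|A_+|+|A_-|).$$
Let $T$ consist of the $b\in B$ with $b+\lambda z\in B$ for some $\lambda>0$. Summing over the fibres gives
$$|A||B|\le k\,g(d-1)+2(|A_+|+|A_-|)|T|.$$

The submatrix indexed by $A_+\times T$ omits the value $\max L$. Let $s$ be its rank, and let $r$ be the rank of the vectors $(a,1)$ with $a\in A_+$. As in Lemma 10, equal rows lie in an affine subspace of dimension $r-s$, and equal columns lie in one of dimension $d+1-r$. By induction on $k$,
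$$|A_+||T|\le C_{k-1}(s+1)(k-1)^sk^{d+1-s}=O_k(k^d),$$
because $(s+1)(1-1/k)^s$ is bounded in $s$. The submatrix indexed by $A_-\times T$ omits $\min L$ and obeys the same bound. Hence $g(d)\le k\,g(d-1)+O_k(k^d)$, which proves the claim. ∎

The matrix whose rows are the vectors of $L^d$ shows that the order $dk^d$ is best possible. It is shown in [2] that the vertex/facet trade-off for 2-level polytopes fails for 3-level polytopes. Theorem 4 provides a substitute: if a $d$-polytope has a slack matrix with at most $k$ distinct entries, then its number of vertices times its number of facets is $O_k(dk^d)$.

### 6.2 Open questions

The examples in Section 1 are the only exceptions that we know. It remains open whether the inequality of Theorem 2 holds for all $d\ge4$, and that of Theorem 3 for all $d\ge3$. For spanning $K$ and $K^\circ$ and a fixed integer $r\ge2$, Theorem 4 gives $G(K)G(rK^\circ)=O_r\big(d(2r+1)^d\big)$. We do not know whether the sharp bound in high dimension is $(2d+1)(2r+1)^d$.
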